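\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AD}{\mathbb{A}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ze}{\mathrm{Z}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\rest}{\mathord{\restriction}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

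\title{Rigid Extensions of Set Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A theory is \emph{rigid} if, up to definable isomorphism, the identity is its only self-interpretation. \citet{EZ} proved that no consistent extension of $\ZFC$ in the language $\{\in\}$ is rigid, and asked about $\ZF$, $\ZF^-$, and $\Ze$. We settle all three cases. Every consistent extension of $\ZF$ in this language has infinitely many self-interpretations, no two of which are definably isomorphic. On the other hand, $\ZF^-$ and $\Ze$ have rigid completions, even with Choice. In particular, there are rigid theories beyond the Cantor threshold. We also show that the rigidity of True Second-Order Arithmetic is independent of $\ZFC$.
\end{abstract}

\section{Introduction}

A structure can often define another model of its own complete theory. For some structures this happens only in a trivial way: each such model is a definable copy of the original. The standard model of arithmetic is an example, because no non-standard model of True Arithmetic is arithmetical \citep{Feferman1958,Scott1960}. The additive monoid of the natural numbers is another \citep{Pakhomov2020}. \citet{EZ} call the theories with this property \emph{rigid} and study them systematically.

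Their main theorem says that $\ZFC$ cannot be extended to a consistent rigid theory in the language $\{\in\}$. The proof, whose construction they credit to Enayat, uses the iterated ultrapower of \citet{KS}. It needs Choice both for the existence of ultrafilters and for {\L}o\'s's theorem. In the other direction, Enayat, Gruza, and {\L}e{\l}yk showed that the $\Pi_n$-consequences of $\ZFC$ have a rigid completion for each $n$, provided that $\ZF$ has a well-founded model \citep[Theorem~5.10]{EZ}. These completions come from models that define a surjection of $\omega$ onto their universe; see \citet{GM} for a general construction of such models. Recently, \citet{Visser2026} found a general necessary condition for the rigidity of r.e.\ theories. Completions of set theories are not r.e.\ and are therefore outside its scope.

A consistent extension of $\KP+\mathrm{Infinity}$ has \emph{crossed the Cantor threshold} if it proves of each formula that it does not define a surjection of $\omega$ onto the universe. Engler and Zayton ask whether such a theory can be rigid, and whether $\Ze$, $\ZF^-$, or $\ZF$ has a consistent rigid extension in $\{\in\}$. We answer all parts of this question.

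First, their theorem holds without Choice and with a stronger conclusion: every consistent extension of $\ZF$ has infinitely many pairwise non-homotopic self-interpretations (Theorem~\ref{thm:ZF}). Second, neither Power Set nor Replacement can be dropped from this result. There is a transitive model of $\ZFC^-$ with a rigid theory (Theorem~\ref{thm:ZFminus}), and this theory has crossed the Cantor threshold. There is also an $\omega$-model of $\Ze$ with Foundation and Choice whose theory is rigid (Theorem~\ref{thm:Z}). The result on $\ZFC^-$ is derived from a second-order version of Feferman's theorem, which fails in $L$ but holds in a generic extension of $L$ (Theorem~\ref{thm:SOA}). The proof for $\ZF$ uses no forcing and can be read independently of the others.

\section{Non-Standard Self-Interpretations}

We use the conventions of \citet{EZ}. Translations are parameter-free and may be multi-dimensional. They preserve identity unless we say otherwise. The structure that a translation $f$ defines in $\M$ is $\M_f$, and \emph{definable} means definable without parameters unless parameters are mentioned. Two self-interpretations $f,g$ of $T$ are \emph{homotopic} if a single formula defines an isomorphism $\M_f\to\M_g$ in every $\M\vDash T$. The theory $T$ is \emph{rigid} if all its self-interpretations are homotopic to the identity. Our metatheory is $\ZFC$.

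\begin{fact}[{\citealp[Lemmata~2.3 and~2.13]{EZ}}]\label{fact:EZ}
\leavevmode
\begin{enumerate}
\item[(i)] $\Th(\M)$ is rigid iff for each $f$ with $\M_f\equiv\M$ there is a definable isomorphism $\M\to\M_f$.
\item[(ii)] Suppose that $S$ is rigid, that $f:T\to S$ and $g:S\to T$ are interpretations, and that $g\circ f$ is homotopic to the identity. Then $T$ is rigid.
\end{enumerate}
\end{fact}

The main difficulty in producing a rigid theory is to exclude models $\M_f\equiv\M$ with non-standard numbers. We will do this with the following notion.

\begin{definition}[Limit of an Order]
An \emph{$n$-order} is a non-empty linear preorder with an $(n+1)$-ary relation $R$. It has \emph{limit $1$} if it satisfies
\[
\exists y_0\,\forall x_0\geq y_0\ \cdots\ \exists y_n\,\forall x_n\geq y_n\ R(x_0,\dots,x_n),
\]
and \emph{limit $0$} if it satisfies the same sentence with $\neg R$ in place of $R$.
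\end{definition}

\begin{lemma}[Preservation of Limits]\label{lem:limit}
An $n$-order has at most one limit. If it has limit $e$, so does every cofinal substructure.
\end{lemma}
\begin{proof}
The final segments generate a proper filter, whose restriction to a cofinal subset is the corresponding filter on that subset. Both claims follow by induction on $n$.
\end{proof}

Suppose that $\M$ uniformly defines $n$-orders $P_j$ for $j\in\omega$, and that all but finitely many have limit $e$. If $\M_f\equiv\M$ has a non-standard number $c$, then its $c$-th order also has limit $e$. This order is defined in $\M$ by formulae that do not depend on $n$. We will arrange that, for large $n$, the limit of such an order is determined by finitely many of the $P_j$. Changing the limits of the remaining $P_j$ then defeats $f$.

To change limits without affecting formulae of low complexity, we use a variant of the retagging method of \citet{Steel}; compare also the pairs of structures of \citet{AK}.

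\begin{definition}[Tagging]
Let $P$ be a subset of a linear order $\Omega$. An \emph{$n$-tagging} of $P$ consists of functions $t:P^{\leq n+1}\to2$ and $h:P^{\leq n}\to\Omega$ such that $t(\bar xy)=t(\bar x)$ whenever $y\in P$ and $y>h(\bar x)$.
\end{definition}

If $P=\Omega$ has no greatest element, then $R=\{\bar x\in P^{n+1}:t(\bar x)=1\}$ makes $P$ an $n$-order with limit $t(\emptyset)$.

\begin{lemma}[Retagging]\label{lem:retag}
Let $n$-taggings of $B,C\subseteq\Omega$ be given that agree on the tuples from $B\cap C$ of length $\geq m$, where $m\geq 0$. Let $\infty\in\Omega$ lie above $B\cup C$. Then there is an $n$-tagging of $B\cup C\cup\{\infty\}$ that extends the tagging of $C$, agrees with that of $B$ on the tuples from $B$ of length $>m$, and has $h=\infty$ on all other tuples.
\end{lemma}
\begin{proof}
Call a tuple \emph{prescribed} if it is from $C$, or from $B$ and of length $>m$. On the other tuples put $h=\infty$ and, recursively, $t(\bar xy)=t(\bar x)$. Suppose that $y>h(\bar x)$. Then $\bar x$ is prescribed. If $\bar xy$ is not prescribed or is from $C$, then $t(\bar xy)=t(\bar x)$ is immediate. Otherwise $\bar xy$ is from $B$ and $\bar x$ has length $\geq m$. Being prescribed, $\bar x$ has length $>m$ or is from $B\cap C$. In both cases it carries the values it has in $B$, so the equation holds because it holds in $B$.
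\end{proof}

For $m=0$, the new tagging extends both given ones.

\section{Arithmetic}

Let $\fS=\langle\omega,\Pow(\omega),+,\times,\in\rangle$, viewed as a one-sorted structure. Its theory is True Second-Order Arithmetic.

\begin{theorem}[Rigidity of True Second-Order Arithmetic]\label{thm:SOA}
The following holds in a ccc generic extension of $L$. If $f$ is a translation, possibly identity-modifying, with $\fS_f\equiv\fS$, then $\fS_f$ is an $\omega$-model in which every real is represented. In particular, $\Th(\fS)$ is rigid.
\end{theorem}

We first build $n$-orders with different limits that are hard to tell apart. Then we code a countable family of them into $\fS$. The central step shows that a definable linear order always has a cofinal subset that involves only one member of the family, apart from a small set of parameters.

The ground model for the coding is $V=L[\gamma,\delta,C]$, where the following objects are mutually generic over $L$:
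\begin{itemize}
\item a sequence $\gamma=\langle\gamma_n:n\in\omega\rangle$ of eventually constant members of $2^\omega$, added by its finite initial segments;
\item sequences $\delta=\langle\delta_n:n\in\omega\rangle$ and $C=\langle C_\beta:\beta<\omega_1\rangle$ of Cohen reals.
\end{itemize}
The forcing for $\gamma$ is countable, so $V$ is an extension of $L$ by $\aleph_1$ Cohen reals and satisfies GCH. Put $\theta=\aleph_{\omega+1}$.

\subsubsection*{The Orders}

Work in $L$ and fix $n$. Consider linear orders with an $n$-tagging whose function $h$ takes its values in the order itself. These structures amalgamate by the case $m=0$ of Lemma~\ref{lem:retag}. A chain of length $\theta^+$ therefore yields, for $e<2$, such a structure $P^e_n$ with $t(\emptyset)=e$ that is \emph{rich}: every extension of size $\leq\theta$ of a substructure of $P^e_n$ embeds into $P^e_n$ over that substructure. By richness, $P^e_n$ has no greatest element. We regard it as an $n$-order with limit $e$.

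\begin{lemma}[Back and Forth]\label{lem:bf}
There are families $\mathcal I_k$, for $k\leq n$, of partial isomorphisms between the $n$-orders $P^0_n$ and $P^1_n$, each containing the empty map, with the following property in $V$. Given a subset of either order of size $\leq\theta$, each member of $\mathcal I_{k+1}$ extends to a member of $\mathcal I_k$ that covers this subset.
\end{lemma}
\begin{proof}
By the ccc, each such subset is covered by one of size $\leq\theta$ in $L$, so we work in $L$. Let $\mathcal I_k$ consist of the order isomorphisms between sets of size $\leq\theta$ such that, on tuples of length $>n-k$, domain and range are closed under $h$ and the map preserves $t$ and $h$.

Let $\pi\in\mathcal I_{k+1}$. Let $B$ be the substructure generated by $\mathrm{dom}(\pi)$ and the given subset, and let $B'$ be the substructure generated by $\mathrm{ran}(\pi)$. Amalgamate their orders along $\pi$, making no further identifications, and add a top element. Apply Lemma~\ref{lem:retag} with $m=n-k$, keeping the whole tagging of $B'$. By richness, the result embeds over $B'$ into the target order. The restriction of this embedding to $B$ lies in $\mathcal I_k$. The other direction is symmetric.
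\end{proof}

Let $I=\omega\times\omega$, and call $\{n\}\times\omega$ its $n$-th \emph{row}. For $\varepsilon:I\to2$ in $V$ and $i=(n,j)$, let $P_i$ be the copy $\{i\}\times P_n^{\varepsilon(i)}$. Let $\fB_\varepsilon$ be the disjoint union of these orders, with carrier $B$ and a predicate for each $P_i$. For $A\subseteq I$ put $B_A=\bigcup_{i\in A}P_i$.

In $V$, call a partial map $\pi:\fB_\varepsilon\to\fB_{\varepsilon'}$ \emph{$0$-good} if it is a partial isomorphism. Call it \emph{$(k+1)$-good} if each countable restriction of $\pi$ has a $k$-good extension covering any given countable set on either side. The following are immediate by induction on $k$:
\begin{itemize}
\item Identity maps, members of $\mathcal I_k$, $(k+1)$-good maps, and restrictions of $k$-good maps are $k$-good.
\item A map is $k$-good iff its restriction to each $P_i$ is $k$-good as a map between the two $i$-th orders.
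\item Call $s,s':\omega\to B$ \emph{$k$-equivalent} if $s(m)\mapsto s'(m)$ is a $k$-good map. This is an equivalence relation with at most $\beth_{k+1}<\theta$ classes.
\end{itemize}

\subsubsection*{The Coding}

We make $\fB_\varepsilon$ definable by almost disjoint forcing \citep{JS}. The use of $\omega_1$ many codes for one large set of reals is due to \citet{Harrington}. For coding with a sequence of successively generic reals in $L$, see also \citet{KL}. We give the details because we need the exact form of the conditions.

For $Z\subseteq2^\omega$, the forcing $\AD(Z)$ consists of the pairs $(s,F)$, where $s$ is a finite partial function from $2^{<\omega}$ to $2$ and $F\subseteq Z$ is finite. An extension enlarges $s$ and $F$, and may not newly assign the value $1$ to an initial segment of a member of $F$. This forcing is $\sigma$-centered. If $w:2^{<\omega}\to2$ is generic, then
\[
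K(w)=\{z\in2^\omega:w(z\rest m)=1\text{ for only finitely many }m\}
\]
is meager, and its intersection with the ground model is $Z$.

In $L$, define reals $r_\beta$ for $\beta<\omega_1$ by recursion. Let $\zeta>\max(\beta,\omega)$ be the least limit ordinal such that $L_\zeta$ contains all earlier $r_\alpha$. Let $r_\beta$ be the $<_L$-least real that meets all dense subsets of $2^{<\omega}$ in $L_\zeta$. Then:
\begin{itemize}
\item[$(*)$] For each real $y\in V$ and all sufficiently large $\beta$, the real $r_\beta$ is arithmetically generic relative to $y\oplus r_{\beta_1}\oplus\dots\oplus r_{\beta_l}$ whenever $\beta_1,\dots,\beta_l\neq\beta$.
\end{itemize}
Indeed, $y$ is arithmetic in $y_0\oplus g$ for some $y_0\in L$ and some Cohen real $g$ over $L$. Suppose that $y_0\in L_\beta$. List $r_\beta$, then the given reals of larger index in increasing order, and then $g$. Each is generic relative to its predecessors, $y_0$, and the given reals of smaller index. Now $(*)$ follows from the product theorem for genericity.

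Split the $r_\beta$, definably over $L_{\omega_1}$, into uncountable sets $X_\xi$ indexed by the triples $\xi=(\alpha,\nu,e)\in\omega_1\times2^{<\omega}\times2$. A \emph{fact} of $\fB_\varepsilon$ is a triple $\varphi=(i,d,\bar u)$ recording a true statement $u_0\in P_i$, $u_0\leq u_1$, or $R(\bar u)$ about $P_i$, where $d<3$ indicates its kind. We force over $V$ in three steps, each with finite support:
\begin{enumerate}
\item Add a Cohen real $a_u$ for each $u\in B$. For a fact $\varphi=(i,d,\bar u)$, let $z_\varphi$ consist of a self-delimiting code for $(i,d)$ followed by the join of the reals $a_{u_l}$. Let $Z$ be the set of all $z_\varphi$.
\item Add an $\AD(Z)$-generic $w_\alpha$ for each $\alpha<\omega_1$.
\item Force with $\AD(X_\xi)$ for each $\xi=(\alpha,\nu,e)$ such that $w_\alpha(\nu)=e$.
\end{enumerate}
This iteration is ccc. We use its dense subset $\QQ_\varepsilon$ of explicit finite conditions. Such a condition consists of a finite partial function from $B\times\omega$ to $2$, finitely many pairs $(s_\alpha,F_\alpha)$ in which $F_\alpha$ is a finite set of facts, and finitely many conditions in the $\AD(X_\xi)$. A fact $\varphi$ stands for $z_\varphi$, and the coordinate $\xi=(\alpha,\nu,e)$ may be used only if $s_\alpha(\nu)=e$. All conditions belong to $L$, and $\QQ_\varepsilon\in L[\varepsilon]$.

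\begin{lemma}[Definability of the Orders]\label{lem:def}
Let $G$ be $\QQ_\varepsilon$-generic over $V$. In $V[G]$, the set $Z$ is definable in $\fS$ by a formula that is independent of $\varepsilon$ and $G$. Hence $\fS$ defines copies of the orders $P_i$, uniformly in $i$.
\end{lemma}
\begin{proof}
Over the result of the first step, the remaining forcing is a product indexed by $\alpha<\omega_1$. Each real $z$ depends on countably many factors, so some $w_\alpha$ is $\AD(Z)$-generic over a model containing $z$. Therefore $Z=\bigcap_\alpha K(w_\alpha)$. We show that, for $\xi=(\alpha,\nu,e)$,
\[
w_\alpha(\nu)=e\iff X_\xi\text{ is meager}.
\]
This defines the sequence of the $w_\alpha$, and hence $Z$, over $H_{\omega_1}$ and thus over $\fS$.

The third step gives the forward direction. For the converse, suppose that a condition $p$ with $s_\alpha(\nu)=1-e$ forces $X_\xi\subseteq\bigcup_m[\dot T_m]$, where the $\dot T_m$ are nowhere dense trees. For each $m$ and each string $\eta$, choose a maximal antichain among the conditions forcing $\eta\notin\dot T_m$. Let the real $y$ code these countably many conditions, including the reals they mention.

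Choose $r_\beta\in X_\xi$ as in $(*)$, and choose $m$ and $q\leq p$ with $q\Vdash r_\beta\in[\dot T_m]$. Since $q$ cannot use the coordinate $\xi$, it does not mention $r_\beta$. The tree $T=\{\eta:q\Vdash\eta\in\dot T_m\}$ is nowhere dense and has $r_\beta$ as a branch. Moreover, $\eta\in T$ iff $q$ is incompatible with every member of the antichain for $m$ and $\eta$. Two compatible conditions have a common extension that mentions only their own coordinates, facts, and reals. So $T$ is arithmetic in $y$ and the finitely many reals mentioned by $q$. This contradicts $(*)$.
\end{proof}

From now on, a \emph{name} is a countable set in $V$ of pairs $(\check m,p)$ with $m\in\omega$ and $p\in\QQ_\varepsilon$. Every real of $V[G]$ has such a name. The \emph{support} of a condition or name is the set of elements of $B$ that it mentions. A partial isomorphism acts on all conditions and names supported in its domain.

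\begin{lemma}[Transfer]\label{lem:transfer}
For each formula $\varphi$ of second-order arithmetic there is $k$ with the following property. If $\pi:\fB_\varepsilon\to\fB_{\varepsilon'}$ is $k$-good and $p,\bar\tau$ are supported in its domain, then for all numbers $\bar m$,
\[
p\Vdash_{\QQ_\varepsilon}\varphi(\bar m,\bar\tau)\iff\pi p\Vdash_{\QQ_{\varepsilon'}}\varphi(\bar m,\pi\bar\tau).
\]
\end{lemma}
\begin{proof}
Unfolding the forcing relation for $\varphi$ gives a statement with finitely many quantifiers over numbers, conditions, and names. Apart from arithmetic, its atomic parts have the form $q\leq q'$ or $(\check m,q)\in\tau$, and these are preserved by partial isomorphisms. Each quantifier introduces a countable support, so it costs at most one degree of goodness.
\end{proof}

\subsubsection*{Cofinal Subsets}

Let $Q$ be a non-empty linear preorder on a set of reals of $V[G]$. For $E\subseteq B$ in $V$, let $Q[E]$ be the set of elements of $Q$ that have a name supported in $E$.

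\begin{lemma}[Concentration on One Order]\label{lem:carrier}
Let $\varepsilon\in V$, let $G$ be $\QQ_\varepsilon$-generic over $V$, and let $Q$ be definable in $\fS^{V[G]}$ from a real parameter. Then there are $i\in I$ and a set $X\subseteq B$ in $V$ of size $\leq\theta$ such that $Q[P_i\cup X]$ is cofinal in $Q$.
\end{lemma}
\begin{proof}
If $\mathrm{cf}(Q)\leq\theta$, the ccc gives such an $X$ with $Q[X]$ cofinal. So assume that $\mathrm{cf}(Q)>\theta$. Say that $A\in\Pow(I)^V$ \emph{carries} $Q$ if $Q[B_A\cup S]$ is cofinal for some countable $S\in V$. The carriers are closed upwards and include $I$. They do not include $\emptyset$, as only $\aleph_1$ names are supported in a given countable set. We prove for disjoint $A,A'\in V$:
\begin{enumerate}
\item[(a)] $A$ and $A'$ do not both carry $Q$.
\item[(b)] If $A\cup A'$ carries $Q$, then so does $A$ or $A'$.
\end{enumerate}
Suppose that $p\in G$ forces $\mathrm{cf}(Q)>\theta$ and a counterexample to one of these. We may assume that a single countable set $S$ is forced to witness the instances of carrying in this counterexample. We may also assume that $S$ supports $p$ and a name $\dot c$ for the parameter.

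View each real as the sequence of its columns. Write $x\prec y$ if some column of $y$ lies in $Q$ and is strictly above all columns of $x$ that lie in $Q$. This relation is asymmetric. Let $k$ be given by Lemma~\ref{lem:transfer} for its definition. We use two observations.

First, suppose that $p$ forces $Q[E]$ to be cofinal, and let fewer than $\theta$ names for bounded subsets of $Q$ be given. Then there is a name $\tau$ supported in $E$ such that $p$ forces some column of $\tau$ to be a strict upper bound in $Q$ for all of them. To see this, take a maximal antichain below $p$ of conditions that select a name for such a bound in $Q[E]$. It is countable, so the selected names can serve as the columns of $\tau$.

Second, let names $\tau_\xi$ for $\xi<\theta$ be supported in countable sets $S_\xi\supseteq S$. Then there are $\xi<\eta$ and a $(k+1)$-good bijection $\pi:S_\xi\to S_\eta$ that fixes $S$ pointwise and sends $\tau_\xi$ to $\tau_\eta$. Indeed, enumerate each $S_\xi$, listing $S$ in a fixed way at the even places. There are fewer than $\theta$ possibilities for the $(k+1)$-equivalence class of the enumeration, and $\aleph_1$ possibilities for the pullback of $\tau_\xi$ along it.

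For such a $\pi$, let $\pi_A$ agree with $\pi$ on $S_\xi\cap B_A$ and be the identity on $B\setminus B_A$. Define $\pi_{A'}$ likewise. Both maps are $(k+1)$-good and fix $p$ and $\dot c$.

\emph{Proof of (a).} By the first observation, we can choose $\tau_\xi$ supported in $B_A\cup S$ and $\sigma_\xi$ supported in $B_{A'}\cup S$ such that $p\Vdash\tau_\xi\prec\sigma_\xi\prec\tau_\eta$ for all $\xi<\eta<\theta$. Take $\xi<\eta$ and $\pi$ from the second observation. The map $\pi_A$ fixes $\sigma_\xi$ and sends $\tau_\xi$ to $\tau_\eta$. By Transfer, $p\Vdash\tau_\eta\prec\sigma_\xi$, a contradiction.

\emph{Proof of (b).} Here $p$ forces $Q[B_A\cup S']$ and $Q[B_{A'}\cup S']$ to be bounded for every countable $S'\in V$. So we can recursively choose names $\tau_\eta$, supported in countable sets $S_\eta$ with $S\subseteq S_\eta\subseteq B_{A\cup A'}\cup S$, such that
\begin{equation}\label{eq:above}
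p\Vdash\sigma\prec\tau_\eta\quad\text{if $\xi<\eta$ and $\sigma$ is supported in $B_A\cup S_\xi$ or in $B_{A'}\cup S_\xi$.}
\end{equation}
Again take $\xi<\eta$ and $\pi$. Put $\tau=\pi_A\tau_\xi$ and $\tau'=\pi_{A'}\tau_\xi$. Then $\pi_{A'}\tau=\tau_\eta$. Extend $\pi_{A'}$ within $B_{A'}$ to a $k$-good map $\rho$ whose domain also supports $\tau'$. The name $\rho\tau'$ is supported in $B_{A'}\cup S_\xi$. By \eqref{eq:above}, $p$ forces $\rho\tau'\prec\tau_\eta=\rho\tau$, and Transfer gives $p\Vdash\tau'\prec\tau$. Interchanging $A$ and $A'$ gives $p\Vdash\tau\prec\tau'$, a contradiction.

If $A$ and $A'$ are any two carriers, then $A\setminus A'$ is not a carrier by (a), so $A\cap A'$ is one by (b). Thus the carriers form an ultrafilter $U$ on $\Pow(I)^V$. It remains to show that $U$ is principal. For this we use the argument of \citet{Feferman1965}.

Choose a countable $\Gamma\subseteq\omega_1$ in $L$ with $\varepsilon,\dot c\in V_0=L[\gamma,\delta,C\rest\Gamma]$. Since $\QQ_\varepsilon\in V_0$, the remaining Cohen reals $C'$ are generic over $V_0[G]$. Regard one of them, $C_\beta$, as a subset of $I$. Suppose that a Cohen condition forces $U$ to be non-principal and decides whether $C_\beta\in U$. Flip all bits of $C_\beta$ that this condition does not specify. The flip preserves the condition, $G$, and the model $V=V_0[C']$, so it preserves $U$. But it replaces $C_\beta$ by a finite variant of its complement, which is impossible.
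\end{proof}

The next lemma will show that an interpreted $\omega$-model omits no reals.

\begin{lemma}[Definable Groups of Reals]\label{lem:cohen}
Let $W'$ be an extension of $W\vDash\ZFC$ by Cohen reals $\langle g_\beta:\beta<\omega_1\rangle$. Let $H\subseteq\Pow(\omega)$ be definable in $W'$ from parameters in $W$. If $H$ contains the finite sets and some $g_\beta$, and is closed under symmetric difference, then $H=\Pow(\omega)^{W'}$.
\end{lemma}
\begin{proof}
Fix a condition in the generic filter that forces $g_\beta\in H$. Let $x$ be a real, and let $\Gamma\in W$ be a countable set of coordinates on which it depends. By genericity, there is $\beta'\notin\Gamma$ such that swapping $\beta$ and $\beta'$ turns our condition into another member $b$ of the filter. Then $b\Vdash g_{\beta'}\in H$. Over the extension of $W$ by the coordinates in $\Gamma$, flip those bits of $g_{\beta'}$ that lie in $x$ and are not specified by $b$. This shows that $g_{\beta'}\mathbin\triangle x'\in H$ for a finite variant $x'$ of $x$. Hence $x\in H$.
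\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SOA}]
For each sequence $\gamma'\in V$ of eventually constant functions, put
\[
\varepsilon_{\gamma'}(n,2j)=\delta_n(j),\qquad\varepsilon_{\gamma'}(n,2j+1)=\gamma'_n(j).
\]
We write $\fB_{\gamma'}$ and $\QQ_{\gamma'}$ for the associated structure and forcing. Our model is $V[G]$, where $G$ is $\QQ_\gamma$-generic. Fix a translation $f$, and code the elements of $\fS_f$ by reals.

\emph{Step 1: If $\fS_f\equiv\fS$, then $\fS_f$ is an $\omega$-model.} For $n\in\omega$ and a number $c$ of $\fS_f$, let $Q_n(c)$ be the order with index $(n,c)$ that the formula of Lemma~\ref{lem:def} defines in $\fS_f$. Using finite sequences of reals, $\fS$ defines the numerals and the finite tuples of $\fS_f$. So each of the following is a single formula, in which $n$ is a variable:
\begin{itemize}
\item[(F1)] $c$ is a non-standard odd number of $\fS_f$.
\item[(F2)] If $x\in Q_n(c)$, then some column of $y$ lies in $Q_n(c)$ and is $\geq x$.
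\item[(F3)] The columns of $y$ that lie in $Q_n(c)$ form a substructure with limit $e$.
\end{itemize}
For (F3), note that $\fS$ defines satisfaction for countable structures. Let $k$ be given by Lemma~\ref{lem:transfer} for all three.

Fix $p\in\QQ_\gamma$. Call $\gamma'\in V$ \emph{bad} if $p\in\QQ_{\gamma'}$ and $p$ forces there that $\fS_f\equiv\fS$ and that $\fS_f$ is not an $\omega$-model. Let $D$ be the set of finite sequences of eventually constant functions that have no bad extension. It is definable in $V$ from $p$ and $\delta$, so $D\in L[\delta]$ by the homogeneity of Cohen forcing. We show that $D$ is dense. Since $\gamma$ is generic over $L[\delta]$, it is then not bad. As $p$ was arbitrary, this will complete Step~1.

Let $b\notin D$ be a finite sequence, and let $\gamma'\supseteq b$ be bad. Choose $n\geq\max(|b|,k+2)$ such that $p$ is supported in the rows below $n$. Let $e$ be the eventual value of $\gamma'_n$. In $\QQ_{\gamma'}$, choose a name $\dot c$ for which $p$ forces (F1). For all sufficiently large odd $j$, the order $P_{(n,j)}$ has limit $e$. By elementary equivalence, $p$ forces $Q=Q_n(\dot c)$ to have limit $e$. By Lemma~\ref{lem:carrier}, there are $q\leq p$, $i$, and $X$ such that $q$ forces $Q[P_i\cup X]$ to be cofinal. We may assume that $X$ supports $q$ and $\dot c$.

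Extend $\gamma'\rest n$ to a finite sequence $b'$ whose $n$-th term has eventual value $1-e$, in such a way that $\varepsilon_{\gamma''}(i)=\varepsilon_{\gamma'}(i)$ for all $\gamma''\supseteq b'$. This is possible because the last requirement concerns at most one bit. We claim that $b'\in D$. Suppose instead that $\gamma''\supseteq b'$ is bad.

Define $\pi:\fB_{\gamma'}\to\fB_{\gamma''}$ as follows. On each order where $\varepsilon_{\gamma'}$ and $\varepsilon_{\gamma''}$ agree, it is the identity. The other orders lie in rows $\geq k+2$. On each of these, use Lemma~\ref{lem:bf} to choose a member of $\mathcal I_{k+1}$, or the inverse of one, that covers the relevant part of $X$. Then $\pi p=p$, and $E=\mathrm{dom}(\pi)$ includes $P_i\cup X$. Moreover, $\pi$ itself has $k$-good extensions covering any given countable subset of $\fB_{\gamma''}$.

By Transfer, $\pi q$ forces (F1) for $\pi\dot c$. Since $\pi q\leq p$ and $\gamma''$ is bad, $\pi q$ forces $Q'=Q_n(\pi\dot c)$ to have limit $1-e$. It also forces $Q'[\pi E]$ to be cofinal in $Q'$. Indeed, given a $\QQ_{\gamma''}$-name $\sigma'$, pull it back to a name $\sigma$ along a $k$-good extension of $\pi$. By the ccc, there is a name $\tau$ supported in $E$ such that $q$ forces (F2) for $\sigma,\tau$. Then $\pi q$ forces (F2) for $\sigma',\pi\tau$.

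By Lemma~\ref{lem:limit}, $q$ forces $Q[E]$ to have limit $e$, and $\pi q$ forces $Q'[\pi E]$ to have limit $1-e$. Choose a countable set $\mathcal Z\in V$ of names supported in $E$ such that
\begin{itemize}
\item $q$ forces the elements of $Q[E]$ named in $\mathcal Z$ to form an elementary substructure of $Q[E]$;
\item $\pi q$ forces the same for $\pi\mathcal Z$ and $Q'[\pi E]$.
\end{itemize}
Such a set is obtained by closing under the possible values of names for Skolem functions on both sides; by the ccc, there are only countably many at each argument. Let $\tau$ have the members of $\mathcal Z$ as its columns. Then $q$ forces (F3) for $\tau$ and $e$. By Transfer, $\pi q$ forces (F3) for $\pi\tau$ and $e$. But it also forces (F3) for $\pi\tau$ and $1-e$, contradicting Lemma~\ref{lem:limit}.

\emph{Step 2: Every real is represented.} Let $p\in G$ force that $\fS_f\equiv\fS$ is an $\omega$-model, and let $N$ be the set of reals that it represents. Then $N$ is definable in $\fS$ and closed under symmetric difference. By elementary equivalence, it contains all reals definable in $\fS$. These include each $\delta_n$, because $\delta_n(j)$ is the limit of $P_{(n,2j)}$. Hence
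\[
H=\{x\in\Pow(\omega)^V:p\Vdash_{\QQ_\gamma}\check x\in N\}
\]
contains the finite sets and all $\delta_n$, and is closed under symmetric difference.

Take $k$ from Lemma~\ref{lem:transfer} for the formula $x\in N$. Take $n\geq k$ such that $p$ is supported in the rows below $n$. Let $\varepsilon'$ agree with $\varepsilon_\gamma$ on these rows and vanish elsewhere. The identity on these rows is $k$-good, so $H$ is unchanged if we replace $\QQ_\gamma$ by $\QQ_{\varepsilon'}$. Thus $H$ is definable in $V$ from parameters in $L[\gamma,\delta\rest n]$. Over this model, $\delta_n$ is one of the Cohen coordinates. Lemma~\ref{lem:cohen} gives $H=\Pow(\omega)^V$, and in particular $C_0\in N$.

Finally, $\QQ_\gamma\in L[\gamma,\delta]$, so $C$ is generic over $L[\gamma,\delta][G]$. A second application of Lemma~\ref{lem:cohen} shows that $N$ contains all reals of $V[G]$. Sending each number and each real to its representative in $\fS_f$ is a definable isomorphism. By Fact~\ref{fact:EZ}, $\Th(\fS)$ is rigid.
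\end{proof}

\begin{corollary}
If $\ZFC$ is consistent, it does not decide whether True Second-Order Arithmetic is rigid.
\end{corollary}
\begin{proof}
In $L$, recursion along $<_L$ gives a non-principal ultrafilter on $\omega$ that is definable in $\fS$. The ultrapower of $\fS$, with $<_L$-least representatives, is then a definable model of $\Th(\fS)$ with non-standard numbers. The other half is Theorem~\ref{thm:SOA}.
\end{proof}

\section{Set Theory}

All set theories in this section are formulated in the language $\{\in\}$.

\subsection{Zermelo--Fraenkel Set Theory}

\begin{theorem}[Non-Rigidity of Extensions of $\ZF$]\label{thm:ZF}
There are one-dimensional translations $f_n$, for $n\in\omega$, such that $\ZF\vdash\varphi\leftrightarrow f_n(\varphi)$ for every sentence $\varphi$. For each consistent $T\supseteq\ZF$, they are pairwise non-homotopic self-interpretations of $T$, and none is homotopic to the identity. In particular, $T$ is not rigid.
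\end{theorem}

The idea is to replace the ultrapower by a Henkin construction of length $\mathrm{Ord}$. We never choose a witness. Instead, we introduce a new variable that ranges over all witnesses of bounded rank. Enlarging the index set in this way is the idea behind the extended ultrapowers of \citet{Spector}. Here all the sets to be measured are ordinal definable. As in Vop\v{e}nka's theorem on $\HOD$ \citep[Chapter~15]{Jech}, they can therefore be definably well-ordered even when their elements cannot.

We reason in $\ZF$. Recall that the class $\OD$ has a definable well-order of type $\mathrm{Ord}$, and that any set defined from members of $\OD$ belongs to $\OD$. Statements about satisfaction in class structures are schemata.

\subsubsection*{The Henkin Construction}

A \emph{constraint} is a pair $(u,A)$, where $u$ is a finite set of ordinals and $A\in\OD$ is a set of functions with domain $u$. For a finite set $\Delta$ of constraints, let $u_\Delta$ be the union of their first components. A \emph{solution} of $\Delta$ is a function $s$ on $u_\Delta$ with $s\rest u\in A$ for all $(u,A)\in\Delta$. The solutions form a set $A_\Delta\in\OD$. A class of constraints is \emph{consistent} if each of its finite subsets has a solution.

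A \emph{request} is a pair $(u,B)$, where $u$ is a finite set of ordinals and $B\in\OD$ is a set of pairs $(s,y)$ in which $s$ is a function with domain $u$. List the requests along the well-order of $\OD$. Let $\Gamma_0$ consist of the constraints on $\{0\}$ that say $k<s(0)<\omega$, for $k\in\omega$. Take unions at limit stages. At stage $\xi$, consider the $\xi$-th request $(u,B)$. If $\Gamma_\xi\cup\{(u,\mathrm{dom}\,B)\}$ is inconsistent, do nothing. Otherwise, let $\beta$ be the least ordinal outside $u$ that is not used in $\Gamma_\xi$, and add the constraints
\[
(u,\mathrm{dom}\,B)\qquad\text{and}\qquad\bigl(u\cup\{\beta\},\ \{s\cup\{(\beta,y)\}:(s,y)\in B\}\bigr).
\]
This preserves consistency, since a single solution can be extended by a single $y$. The union $\Gamma$ of all stages is a definable consistent class. It contains each constraint $(u,A)$ that is consistent with it, because $(u,A\times\{\emptyset\})$ is a request.

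For ordinals $\bar\alpha$ used in $\Gamma$, write $\Gamma\Vdash\varphi(\bar\alpha)$ if there is a finite $\Delta\subseteq\Gamma$ such that $u_\Delta$ contains $\bar\alpha$ and $\varphi(s(\bar\alpha))$ holds for all $s\in A_\Delta$. The relation $\Gamma\Vdash\alpha=\beta$ is a congruence for the relation $\Gamma\Vdash\alpha\in\beta$. Let $\NN$ be the quotient, with each class represented by its least member $[\alpha]$.

\begin{lemma}[{\L}o\'s without Choice]\label{lem:los}
For each formula $\varphi$, $\ZF$ proves that $\NN\vDash\varphi([\bar\alpha])$ iff $\Gamma\Vdash\varphi(\bar\alpha)$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. The atomic cases and conjunction are immediate.

For negation, consistency shows that $\Gamma\Vdash\varphi(\bar\alpha)$ and $\Gamma\Vdash\neg\varphi(\bar\alpha)$ cannot both hold. Take a finite $\Delta\subseteq\Gamma$ such that $u_\Delta$ contains $\bar\alpha$. Split $A_\Delta$ into two $\OD$ sets $A^+$ and $A^-$ according to the truth of $\varphi(s(\bar\alpha))$. Suppose that neither $(u_\Delta,A^+)$ nor $(u_\Delta,A^-)$ is in $\Gamma$. Then they are inconsistent with finite sets $\Delta^+,\Delta^-\subseteq\Gamma$, respectively. So $\Delta\cup\Delta^+\cup\Delta^-$ has no solution, a contradiction.

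For the existential quantifier, $\Gamma\Vdash\varphi(\bar\alpha,\beta)$ clearly implies $\Gamma\Vdash\exists y\,\varphi(\bar\alpha,y)$. Conversely, let $\Delta$ witness the latter. By Replacement, there is a least $\rho$ such that each $s\in A_\Delta$ has a witness in $V_\rho$. Then
\[
B=\{(s,y)\in A_\Delta\times V_\rho:\varphi(s(\bar\alpha),y)\}
\]
is in $\OD$ and has domain $A_\Delta$. The constraint $(u_\Delta,A_\Delta)$ is consistent with $\Gamma$. So the stage of the request $(u_\Delta,B)$ produced an ordinal $\beta$ with $\Gamma\Vdash\varphi(\bar\alpha,\beta)$.
\end{proof}

For sentences, the lemma says that $\NN\vDash\varphi$ iff $\varphi$. Let $x\mapsto x^*$ be the canonical embedding of $V_\omega$ into $\NN$, defined by $\in$-recursion. By induction on $k\in\omega$, if $[\alpha]=k^*$, then all solutions of some finite $\Delta\subseteq\Gamma$ have $s(\alpha)=k$. By the choice of $\Gamma_0$, it follows that $c=[0]$ is a natural number of $\NN$ above every $k^*$. A definable isomorphism $V\to\NN$ would send each $k$ to $k^*$, by induction, and would miss $c$. This already shows that no consistent extension of $\ZF$ is rigid.

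\subsubsection*{The Interpretations}

To obtain infinitely many interpretations, we add new non-standard numbers below the old ones.

\begin{proof}[Proof of Theorem~\ref{thm:ZF}]
Call $g:\omega^r\to N$ \emph{coded} if there is $F\in N$ with $\NN\vDash F(x^*)=g(x)$ for all $x\in\omega^r$. Coded functions belong to $\OD$, since $F$ is an ordinal. They are closed under composition with coordinate projections. They also supply witnesses: for each formula $\varphi$ and coded $\bar g$, there is a coded $g'$ such that
\begin{equation}\label{eq:witness}
\NN\vDash\exists y\,\varphi(\bar g(x),y)\to\varphi(\bar g(x),g'(x))\qquad\text{for all }x\in\omega^r.
\end{equation}
Indeed, all $x^*$ belong to the set $V_c$ of $\NN$. This set is finite in $\NN$, and $\ZF$ proves choice over finite index sets.

Let $U$ be the $\OD$-least member of $\HOD$ that is a non-principal ultrafilter on $\omega$ there. It measures all $\OD$ subsets of $\omega$. For each finite set $u$ of ordinals, define an ultrafilter $U_u$ on the $\OD$ subsets of $\omega^u$. Let $U_\emptyset$ be trivial, and for $\beta=\max u$ put
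\[
X\in U_u\iff\bigl\{k:\{x\in\omega^{u\setminus\{\beta\}}:x\cup\{(\beta,k)\}\in X\}\in U_{u\setminus\{\beta\}}\bigr\}\in U.
\]
As usual for iterated ultrafilters, adding dummy coordinates does not change whether a set is large.

Let $\kappa=\aleph_n^{\HOD}$. Consider the coded functions $g:\omega^u\to N$ for finite $u\subseteq\kappa$, identifying $\omega^u$ with $\omega^{|u|}$. Define equality and membership between two of them modulo $U_u$, after passing to a common $u$. Represent each class $[g]$ by its $\OD$-least member. This defines a structure $\NN_n$, and $f_n$ is the corresponding translation. Induction on $\varphi$, with \eqref{eq:witness} in the existential case, gives
\[
\NN_n\vDash\varphi([\bar g])\iff\{x\in\omega^u:\NN\vDash\varphi(\bar g(x))\}\in U_u.
\]
With Lemma~\ref{lem:los}, this yields $\ZF\vdash\varphi\leftrightarrow f_n(\varphi)$ for all sentences $\varphi$.

The numerals of $\NN_n$ are given by the constant functions with values $k^*$. Call its other natural numbers non-standard. For $\beta<\kappa$, let $z_\beta$ be the class of $x\mapsto x(\beta)^*$. It is non-standard. Suppose that $g:\omega^u\to N$ represents a non-standard number and that $\beta$ lies above $u$. For each $k$ we have $\{x:\NN\vDash k^*<g(x)\}\in U_u$, and hence $z_\beta<[g]$. So the $z_\beta$ form a decreasing $\OD$ sequence that is coinitial in the non-standard numbers.

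No shorter $\OD$ sequence $\langle y_\nu:\nu<\mu\rangle$ of non-standard numbers is coinitial. Indeed, the map sending $\nu$ to the least $\beta$ with $z_\beta<y_\nu$ belongs to $\HOD$, where $\kappa$ is regular, so it is bounded.

Thus $\aleph_n^{\HOD}$ is the least length of a coinitial $\OD$ sequence of non-standard numbers of $\NN_n$. A definable isomorphism preserves numerals and sends $\OD$ sequences to $\OD$ sequences. So in no model of $\ZF$ is there a definable isomorphism $\NN_m\to\NN_n$ for $m\neq n$. Nor is there one between $V$ and $\NN_n$, because all natural numbers of $V$ are numerals in this sense.
\end{proof}

\subsection{Set Theory without Power Set}

As usual, $\ZFC^-$ includes Separation, Collection, and the well-ordering principle.

\begin{theorem}[A Rigid Completion of $\ZFC^-$]\label{thm:ZFminus}
There is a countable transitive model of $\ZFC^-$ whose theory is rigid.
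\end{theorem}
\begin{proof}
Work in the extension from Theorem~\ref{thm:SOA}. Let $\M=\langle H_{\omega_1},\in\rangle$, which satisfies $\ZFC^-$, and suppose that $\M_f\equiv\M$. Coding sets by pointed well-founded extensional relations on subsets of $\omega$ gives an identity-modifying interpretation of $\M$ in $\fS$. So the second-order arithmetic of $\M_f$ is interpreted in $\fS$, and it is elementarily equivalent to $\fS$. By Theorem~\ref{thm:SOA}, $\M_f$ is an $\omega$-model with all reals.

It follows that $\M$ and $\M_f$ agree on which reals are codes, and on equality and membership between codes. Both satisfy that every set has a code and that every code denotes a set. Matching the elements that have a common code is therefore a definable isomorphism $\M\to\M_f$. So $\Th(\M)$ is rigid.

The criterion in Fact~\ref{fact:EZ}(i) concerns only satisfaction in $\M$ and is thus absolute. We obtain the theorem by carrying out the construction over a countable transitive model of a sufficiently large finite fragment of $\ZFC+V=L$.
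\end{proof}

\begin{corollary}
There is a consistent rigid theory that has crossed the Cantor threshold.
\end{corollary}
\begin{proof}
$\ZFC^-$ includes $\KP+\mathrm{Infinity}$. By Collection, every definable function on $\omega$ has a set as its range.
\end{proof}

\subsection{Zermelo Set Theory}

\begin{theorem}[A Rigid Completion of $\Ze$]\label{thm:Z}
There is an $\omega$-model of $\Ze+\mathrm{Foundation}+\mathrm{Choice}$ whose theory is rigid.
\end{theorem}

In the presence of Power Set and Choice, ultrafilters cannot be avoided. Instead, we withhold the $\omega$-sequences that would be needed to form an ultraproduct of our orders. We first build an auxiliary structure with a rigid theory and then turn it into a model of $\Ze$.

\subsubsection*{The Auxiliary Structure}

We now force over $L$. Put $K=V_{\omega\cdot2}$, $\lambda=|K|=\aleph_\omega$, $\kappa_i=\aleph_{\omega+i+2}$, and $\mu=\aleph_{\omega\cdot2}$, all computed in $L$. Identify each $i\in\omega$ with a pair $(n,j)$ by a recursive bijection, and write $n(i)=n$.

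Let $\PP_i$ consist of the $n(i)$-taggings of ordinals below $\kappa_i$, with $\Omega=\kappa_i$, ordered by extension. It is ${<}\kappa_i$-closed and has size $\kappa_i$. A condition extends to any larger ordinal below $\kappa_i$, by setting $t(\bar xy)=t(\bar x)$ on new tuples. Let $\PP$ be the full-support product of the $\PP_i$ with one further factor, which adds a relation $\Lambda\subseteq\Pow(K)\times L_\mu$ by conditions of size $\leq\lambda$. By closure, $\PP$ adds no new $\lambda$-sequences of elements of $L$.

A generic filter tags each $\kappa_i$ and so makes it an $n(i)$-order $P_i$ with limit $t_i(\emptyset)$. Let $R$ consist of the pairs $(i,\bar x)$ such that $\bar x$ lies in the relation of $P_i$, and put
\[
\fA=\langle L_\mu,\in,\Lambda,R\rangle.
\]
This structure defines the $P_i$ uniformly. It is closed under finite sequences and has the definable well-order $<_L$.

\begin{lemma}[Interpreted $\omega$-Models]\label{lem:omega}
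If $\NN=\fA_f\equiv\fA$ is an $\omega$-model, then there is a definable isomorphism $\fA\to\NN$.
\end{lemma}
\begin{proof}
For a definable element or class $x$, let $x^\NN$ be the object with the same definition in $\NN$. Call a definable map into $\NN$ \emph{correct} if it sends each definable $x$ in its domain to $x^\NN$.

Suppose that $X,Y,E$ are definable and that each $y\in Y$ is determined by its \emph{trace} $\{x\in X:xEy\}$. Let $j:X\to X^\NN$ be a correct bijection. If $y\in Y$ is definable, then $j$ maps its trace onto that of $y^\NN$. Otherwise, the least point of disagreement would be definable, contrary to $\NN\equiv\fA$. It follows that for every $y\in Y$, the $j$-image of its trace is the trace of an element of $Y^\NN$, since the least exception would be definable. Thus $j$ induces a correct injection $Y\to Y^\NN$. If $X\subseteq K$, $Y=\Pow(X)$, and $E$ is membership, this injection is onto, as the forcing adds no subsets of $K$.

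Starting from $V_\omega$, we obtain correct bijections on all $V_{\omega+l}$. Their union is the inverse of the Mostowski collapse of $K^\NN$. We check that it is definable. The class $K^\NN$ has size $\lambda$, so it belongs to $L$, as does its membership relation. Its $<_L$-order type is below $\lambda^+$. Its proper initial segments are bounded in $L_\mu$, so their increasing enumerations belong to $L_\mu$. Hence its increasing enumeration is definable. Pulling membership back along this enumeration gives a definable element of $L_\mu$, whose collapse $L_\mu$ can compute.

We thus have a correct bijection on $K$, and then one on $\Pow(K)$. By genericity, each element of $L_\mu$ is determined by its $\Lambda$-trace on $\Pow(K)$. This gives a correct injection $j:\fA\to\NN$. It extends the bijection on $\Pow(K)$ and is elementary, since in either case the least counterexample would be definable.

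Finally, let $y'\in N$. The preimage of its $\Lambda$-trace is defined in $\fA$ by some formula $\varphi(x,a)$. By elementarity, and since $j$ maps $\Pow(K)$ onto $\Pow(K)^\NN$, the formula $\varphi(x,j(a))$ defines the trace of $y'$ in $\NN$. By elementarity again, $\varphi(x,a)$ defines the trace of some $y$ in $\fA$. Then $j(y)=y'$.
\end{proof}

For conditions in $\PP$, write $p'\leq_kp$ if $p'$ extends $p$ in the factor for $\Lambda$ and, for each $i$, the tagging $p'_i$ extends $p_i$ as far as the tuples of length $>n(i)-k$ are concerned. This relation is transitive, contains $\leq$, and becomes stronger as $k$ grows.

\begin{lemma}[Persistence under Retagging]\label{lem:persist}
For each formula $\varphi$ there is $k$ such that $p\Vdash\fA\vDash\varphi(\bar a)$ and $p'\leq_kp$ imply $p'\Vdash\fA\vDash\varphi(\bar a)$. The formula may contain a predicate for a set $Y\in L$, and $k$ does not depend on $Y$ or $\bar a$.
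\end{lemma}
\begin{proof}
If $r\leq_{k+1}p$, there is $q\leq p$ with $q\leq_kr$. To obtain it, put $q_i=r_i$ when $n(i)\leq k$, and otherwise apply Lemma~\ref{lem:retag} with $m=n(i)-k$.

Now use induction on $\varphi$. Conjunction and universal quantification are immediate. Suppose that $k$ works for $\varphi$, that $p\Vdash\neg\varphi$, and that $p'\leq_{k+1}p$. If some $r\leq p'$ forced $\varphi$, then the corresponding $q\leq p$ would force $\varphi$ as well. So $k+1$ works for $\neg\varphi$. For atomic formulae, the same argument shows that $k=1$ works: a truth value explicitly specified by $r$ is also specified by each $q\leq_0r$.
\end{proof}

Say that a sentence \emph{settles} $f$ if it has the form $\neg(\varphi\leftrightarrow f(\varphi))$, or if it is the sentence saying that all natural numbers of $\fA_f$ are numerals.

\begin{lemma}[Settling a Translation]\label{lem:settle}
For all $p$, $k$, and $f$, some $p'\leq_kp$ forces a sentence that settles $f$.
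\end{lemma}
\begin{proof}
As before, let $Q_n(c)$ be the order with index $(n,c)$ in $\fA_f$. Consider the formulae that define its carrier, its order, and its relation, together with their negations. Add the formulae ``$c$ is a non-standard number of $\fA_f$'' and ``$Q_n(c)\cap Y$ is cofinal in $Q_n(c)$''. In all of them $n$ is a variable. So we can fix $n\geq k$ such that they all persist under $\leq_n$.

Suppose that the lemma fails. Then each $p'\leq_np$ forces that $\fA_f\equiv\fA$ and that $\fA_f$ is not an $\omega$-model. In the coordinates $i$ with $n(i)=n$, we may change $t_i(\emptyset)$ at will, provided that we move $h_i(\emptyset)$ above the ordinal tagged so far. The result is $\leq_n$ the original condition. Let $p_1\leq_np$ give all these coordinates the value $0$.

Pass to an extension generic below $p_1$. Choose a non-standard $c$ and put $Q=Q_n(c)$, which has limit $0$. Either some $Q\cap L_{\kappa_i}$ is cofinal in $Q$, or choosing an upper bound for each of these sets gives a countable cofinal subset. In both cases there are $m\geq1$ and $Y\in L$ with $|Y|^L<\kappa_m$ such that $Q\cap Y$ is cofinal.

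Factor $\PP$ into its \emph{tail} $\prod_{i\geq m}\PP_i$ and its \emph{head}, which consists of the remaining factors. The head is $\kappa_m$-cc and the tail is ${<}\kappa_m$-closed. Easton's lemma \citep[Lemma~15.19]{Jech} says that, for such a product, every sequence of ground model elements of length $<\kappa_m$ is already added by the head. So the substructure $Q\cap Y$ has a name $\dot D$ for the head forcing. Choose $q\leq p_1$ forcing that $c$ is non-standard, that $Q\cap Y=\dot D$ is cofinal in $Q$, and that $\dot D$ has limit $0$.

Let $q'\leq_nq$ result from setting $t_i(\emptyset)=1$ for all $i\geq m$ with $n(i)=n$. By persistence, $q'$ still forces that $c$ is non-standard and that $Q\cap Y$ is cofinal. It also forces $Q\cap Y=\dot D$. Indeed, suppose that an extension $r$ of the head of $q$ decides an atomic statement about $\dot D$, or membership in its carrier. Together with the tail of $q$, it forces the corresponding statement about $Q$. By persistence, it does so with the tail of $q'$ as well.

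Since the head is unchanged, $q'$ forces $Q\cap Y$ to have limit $0$. But it also forces all but finitely many $P_{(n,j)}$ to have limit $1$. By elementary equivalence, it then forces $Q$ to have limit $1$. This contradicts Lemma~\ref{lem:limit}.
\end{proof}

\begin{corollary}\label{cor:aux}
Some condition forces $\Th(\fA)$ to be rigid.
\end{corollary}
\begin{proof}
Enumerate the translations as $f_l$. Choose $p_0\geq_{k_0}p_1\geq_{k_1}\cdots$ with $k_l$ strictly increasing, such that $p_{l+1}$ forces a sentence that settles $f_l$ and persists under $\leq_{k_{l+1}}$. In coordinate $i$, the conditions extend one another once $k_l>n(i)$. Take their union from that point on, and take the union in the factor for $\Lambda$. The resulting condition is $\leq_{k_l}p_l$ for all $l$, so it forces all the chosen sentences. Now apply Lemma~\ref{lem:omega} and Fact~\ref{fact:EZ}.
\end{proof}

\subsubsection*{The Model}

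We encode $\fA$ by infinite descending $\in$-chains that do not form sets of the model. This technique is used for finite set theory by \citet{ESV}; see \citet{Enayat2026} for transfinite versions.

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Work in an extension given by Corollary~\ref{cor:aux}. We introduce \emph{tokens} $e$, each with a \emph{label} $g(e)$:
\begin{itemize}
\item a token $(0,a)$ with label $0$, for each $a\in L_\mu$;
\item a token $(d,a,b)$ with label $\langle d,\hat a,\hat b\rangle$, for each pair $(a,b)$ in the $d$-th relation of $\fA$, where $d=1,2,3$;
\item a token $(4,a)$ with label $\langle4,\hat a,a\rangle$, for each $a\in K$.
\end{itemize}
For each token $e$, the model will contain sets $e_m$ with
\begin{equation}\label{eq:stream}
e_m=\{e_{m+1},\langle m,g(e)\rangle\}\qquad(m\in\omega).
\end{equation}
The symbol $\hat a$ above stands for $e_0$, where $e=(0,a)$.

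Treat the tokens as urelements. For a finite set $F$ of tokens, let $S_0(F)=V_\omega\cup F$ and $S_{l+1}(F)=S_l(F)\cup\Pow(S_l(F))$. Let $U$ be the union of all $S_l(F)$. Its pure part is $K$. Define maps $s_m:U\to U$ by
\[
s_m(x)=\{s_m(y):y\in x\}\ \text{ for sets }x,\qquad s_m(e)=\{e,\langle m,g_m(e)\rangle\}\ \text{ for tokens }e.
\]
Here $g_m(e)$ is the label of $e$ with each $\hat a$ replaced by $s_m\cdots s_0(0,a)$. This is not circular, because the labels of the tokens $(0,a)$ are pure. Each $s_m$ fixes $K$ pointwise. It is injective by induction, since $s_m(e)$ has $e$ as its only urelement member, whereas the image of a set has none.

Let $\M$ be the direct limit of these maps. Write $[x,m]$ for the element represented by $x$ at stage $m$, and put $[x,m]\in[y,m]$ iff $s_m(x)\in s_m(y)$. The elements $e_m=[e,m]$ satisfy \eqref{eq:stream}. If $y$ is a set, the members of $[y,m]$ are exactly the $[x,m]$ with $x\in y$. By passing to a later stage, we can represent any given element by a set all of whose members are sets. Now $U$ is well-founded and contains $\omega$. It is closed under pairs, unions, power sets, arbitrary subsets, and choice functions. Hence $\M$ is an $\omega$-model of $\Ze+\mathrm{Foundation}+\mathrm{Choice}$.

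We next interpret $\fA$ in $\M$. In $\M$, call $x$ a \emph{chain with label $g$} if there are arbitrarily long finite sequences $x=x_0,x_1,\dots$ with $x_m=\{x_{m+1},\langle m,g\rangle\}$. Each $e_0$ is a chain with label $g(e)$. Conversely, let $x=[y,r]$ be a chain with label $g$. The $x_m$ are uniquely determined and form an infinite descending sequence. As $U$ is well-founded, $x_m=e_r$ for some $m$ and some token $e$. The pair $\langle m,g\rangle$ has the member $\{m\}$, while $e_{r+1}$ does not. So $\langle m,g\rangle=\langle r,g(e)\rangle$, and going back up the sequence gives $x=e_0$. Thus the chains with label $0$ are exactly the $\hat a$. The labels of the other chains define the relations of $\fA$ on them, as well as the map $\hat a\mapsto a$ for $a\in K$.

In the other direction, each element of $U$ results from inserting a finite list of tokens into a \emph{shape}, that is, a code in $K$ for a set or urelement built over finitely many placeholders. So each element of $\M$ is described by a triple in $L_\mu$, consisting of a stage, a list, and a shape. The class of tokens is definable in $\fA$. Equality and membership between descriptions are computed by absolute recursions on sets in $L_\mu$. Taking $<_L$-least descriptions therefore gives an identity-preserving interpretation of $\M$ in $\fA$.

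Finally, $\M$ can evaluate a description given in its copy of $\fA$. It converts the stage $m$ and the shape into pure sets by $\hat a\mapsto a$. It converts the list of tokens into the finite sequence of the corresponding $e_m$, using the labels and \eqref{eq:stream}. It then inserts these into the shape by a recursion whose graph is represented in $U$ at stage $m$, and is thus a set of $\M$. So the composite of the two interpretations is definably isomorphic to the identity on $\M$. By Fact~\ref{fact:EZ}(ii), $\Th(\M)$ is rigid. As for Theorem~\ref{thm:ZFminus}, we obtain such a model outright by working over a countable transitive model of a finite fragment of $\ZFC+V=L$.
\end{proof}

In this model, the sets $e_m$ have no transitive closure. The proof of Theorem~\ref{thm:SOA}, in turn, relies on coding over $L$. We do not know the answers to the following.

\textbf{Open Question.}
\begin{enumerate}
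\item Does $\Ze$ together with the existence of transitive closures have a consistent rigid extension? Can $\Th(\langle V_{\omega\cdot2},\in\rangle)$ be rigid?
\item Does Projective Determinacy decide whether True Second-Order Arithmetic is rigid?
\end{enumerate}

\section{Conclusion}

The absence of rigid extensions of $\ZFC$ does not depend on Choice. It does depend on each of Power Set, Replacement, and Infinity: the first two by Theorems~\ref{thm:ZFminus} and~\ref{thm:Z}, and the third because the theory of the hereditarily finite sets is rigid \citep{EZ}. Moreover, rigidity in set theory does not require a definable enumeration of the universe. It is compatible with full Separation and full Collection.

Engler and Zayton propose rigidity as a criterion of semantic determinacy. True Arithmetic provably meets this criterion, and every completion of $\ZF$ provably fails it. For True Second-Order Arithmetic, which lies between them, the answer depends on the ambient universe of sets.

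\end{document}
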